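# MDS Self-Dual Codes of Linearly Many Lengths over Fields of Order $q\equiv 7 \pmod 8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an open problem to determine the lengths for which a $q$-ary MDS self-dual code exists when $q$ is odd. Least is known for $q\equiv3\pmod 4$, where the length must be a multiple of $4$. To our knowledge, no infinite family of such fields was known to admit a positive proportion of these lengths. In this paper, we show that the fields of order $q\equiv7\pmod 8$ form such a family. First, we let an involution of the rational function field act on its rational places, and we build evaluation sets from single places of some orbits together with complete orbits. This gives an MDS self-dual code of every length $n\equiv 0\pmod 4$ with $|n-(q+1)/2|\le (q+1)\big(\frac1{16}-\frac1{4\sqrt q}\big)$. Next, using a doubly transitive group of automorphisms, we enlarge the range to $0.27(q+1)\le n\le0.73(q+1)$ for all large $q$. This is $46\%$ of the admissible lengths. Both results are obtained by proving that the binary extended quadratic residue code of length $q+1$ has words of all these weights.

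## I. Introduction

A linear code over $\mathbb F_q$ is an *MDS self-dual code* if it meets the Singleton bound and equals its Euclidean dual. Its parameters are $[n,n/2,n/2+1]$, so the existence problem concerns only the pair $(q,n)$. Grassl and Gulliver [1] solved this problem for even $q$ and $n\le q$, and they constructed codes of length $q+1$ for odd $q$. If $q\equiv3\pmod4$, a self-dual code of length $n$ exists only when $4\mid n$ [2]. For such $q$, we call $n\le q+1$ *admissible* if it is a positive multiple of $4$. Which admissible lengths occur is open [6], [9].

### A. Related work

Jin and Xing [3] and Yan [4] characterized the evaluation sets of self-dual generalized Reed–Solomon (GRS) codes and extended GRS codes. Most later constructions take a union of cosets of additive or multiplicative subgroups as the evaluation set; see [5], [6]. When $q$ is a square, this approach reaches a constant proportion of all lengths, for example more than $57\%$ in [7]. It relies on the fact that every element of $\mathbb F_{\sqrt q}$ is a square in $\mathbb F_q$.

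No such subfield is available when $q\equiv3\pmod4$, and the known explicit lengths are tied to the characteristic or to divisors of $q\pm1$; see [4]–[6] and the recent work of Liu [8]. The closest result to ours is due to Li and Zhou [9]. They identified the evaluation sets with subtournaments of the Paley tournament whose out-degrees have equal parity, and they counted them for $n=o(q^{1/4})$. They also found many sets of linear size in Paley graphs, where $q\equiv1\pmod4$. That argument does not prescribe the size, and they note that it does not extend to tournaments.

Our starting point is a construction of Shi, Fang and Gao [10] for a different problem, the merge conversion of storage codes. They let a subgroup of $\mathrm{PGL}_2(q)$ act on the rational places. Information symbols sit on one place from each of several orbits, and redundancy symbols sit on a complete orbit. We use evaluation sets of the same shape. In our setting, moving a single place within its orbit does not change the length of the code. These moves absorb enough of the self-duality constraints that the number of complete orbits can be prescribed.

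### B. Main Contributions and Comparison

Let $q\equiv7\pmod 8$ be a prime power.

- First, we prove that a doubly-even self-dual binary code of length $N$ and minimum distance $d>4$ with a fixed-point-free involution has words of every weight $n\equiv0\pmod4$ with $|n-N/2|\le N/16-N/(4d)$ (Theorem III.1).
- Second, we deduce that $q$-ary MDS self-dual codes exist for all admissible lengths in an explicit interval of length about $q/8$ (Corollary III.1).
- Finally, we extend this interval to $[0.27(q+1),\,0.73(q+1)]$ for large $q$ (Corollary IV.1).

We do not determine all lengths. In particular, our results say nothing about $q\equiv3\pmod8$. Table I compares them with earlier results.

**TABLE I. Some admissible lengths of MDS self-dual codes for $q\equiv3\pmod4$**

| Field | Length $n$ | Proportion of admissible lengths | Reference |
|---|---|---|---|
| $q\equiv3\pmod4$ | $n=q+1$ | $o(1)$ | [1] |
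| $q\equiv3\pmod4$ | $n$ divides $q+1$ | $o(1)$ | [8] |
| $q\equiv3\pmod4$ | $n=o(q^{1/4})$ | $o(1)$ | [9] |
| $q\equiv7\pmod8$ | $\lvert \frac n{q+1}-\frac12\rvert\le\frac1{16}-\frac1{4\sqrt q}$ | $1/8-o(1)$ | Corollary III.1 |
| $q\equiv7\pmod8$, $q$ large | $0.27\le \frac n{q+1}\le0.73$ | $0.46-o(1)$ | Corollary IV.1 |

### C. Organization of the Paper

Section II reduces the problem to the weights of a binary code and lists the results that we quote. Section III gives the construction from the orbits of an involution. Section IV enlarges the range of lengths. Section V concludes the paper.

## II. Preliminaries

We identify a binary vector with its support. For a linear code $C$ and a set $R$ of coordinates, $C(R)$ is the subcode of words supported in $R$. A binary code is *doubly-even* if all its weights are divisible by $4$. The all-one vector is $\mathbf 1$, and $x*y$ is the coordinatewise product.

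### A. Self-Dual GRS Codes

For $S\subseteq\mathbb F_q$, put $f_S(x)=\prod_{s\in S}(x-s)$. GRS codes and extended GRS codes are MDS, and the following criterion makes them self-dual.

**Lemma II.1** ([3], [4]). *Let $q$ be odd and let $S\subseteq\mathbb F_q$ be nonempty.*

1. *If $|S|$ is even and $f_S'(s)$ is a square for all $s\in S$, then there is a self-dual GRS code of length $|S|$.*
2. *If $|S|$ is odd and $-f_S'(s)$ is a square for all $s\in S$, then there is a self-dual extended GRS code of length $|S|+1$.*

### B. Rational Places and the Quadratic Residue Code

Let $q\equiv7\pmod8$. We identify the rational places of $\mathbb F_q(x)$ with $X=\mathbb F_q\cup\{\infty\}$. The automorphism group $\mathrm{PGL}_2(q)$ acts on $X$, and its subgroup $\mathrm{PSL}_2(q)$ is doubly transitive.

Define $\ell:\mathbb F_q\to\mathbb F_2$ by $\ell(a)=1$ if $a$ is a nonsquare and $\ell(a)=0$ otherwise. Then $\ell(-1)=1$, and $\ell(ab)=\ell(a)+\ell(b)$ for $ab\ne0$. Put $v_a=(a,1)$ for $a\in\mathbb F_q$ and $v_\infty=(1,0)$. Let $M$ be the binary matrix indexed by $X$ with entries
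$$M(P,P')=\ell\big(\det(v_P,v_{P'})\big).$$
Thus $M(a,b)=\ell(a-b)$ and $M(a,\infty)=1$ for $a,b\in\mathbb F_q$, and the row indexed by $\infty$ is zero. We set
$$\mathcal Q=\{c\in\mathbb F_2^X: Mc=0\}.$$
This is the extended quadratic residue code [11], [12, Ch. 16]. Parts 1–3 of the next lemma are classical. We include a proof to fix the normalization.

**Lemma II.2.** *The following statements hold.*

1. *$\mathcal Q$ is doubly-even and self-dual.*
2. *$\mathcal Q$ is invariant under $\mathrm{PSL}_2(q)$.*
3. *The minimum distance of $\mathcal Q$ is at least $\sqrt q$.*
4. *If $\mathcal Q$ has a word of weight $n>0$, then there is a $q$-ary MDS self-dual code of length $n$.*

*Proof.* 1) The nonsquares form a $(q,\frac{q-1}2,\frac{q-3}4)$ difference set. So each nonzero row of $M$ has weight $(q+1)/2$, and two distinct nonzero rows meet in $(q+1)/4$ positions. Both numbers are even. Hence the row space is self-orthogonal, and $\dim\mathcal Q\ge(q+1)/2$.

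The rows sum to $\mathbf 1$, so every $S\in\mathcal Q$ has even size. Since $M(P,P')+M(P',P)=1$ for $P\ne P'$, we also have
$$0=\sum_{P,P'\in S}M(P,P')\equiv\binom{|S|}2\pmod 2 .$$
Thus $4$ divides $|S|$. A doubly-even code is self-orthogonal, so $\mathcal Q$ is self-dual.

2) Let $g\in\mathrm{SL}_2(q)$ and write $gv_P=\lambda_Pv_{gP}$. For all $P,P'$,
$$M(gP,gP')=M(P,P')+\ell(\lambda_P)+\ell(\lambda_{P'}).$$
Let $S\in\mathcal Q$ and sum over $P'\in S$. Since $|S|$ is even, the image of the vector $gS$ under $M$ is constant. It vanishes at $\infty$, so $gS\in\mathcal Q$.

3) Let $S\in\mathcal Q$ be nonzero and put $S'=S\setminus\{\infty\}$. Let $e=1$ if $\infty\in S$, and $e=0$ otherwise. The equation $MS=0$ says that
$$\sum_{s\in S'}\ell(a-s)=e\qquad\text{for all }a\in\mathbb F_q. \tag{1}$$
So the quadratic character of $f_{S'}$ is constant on $\mathbb F_q\setminus S'$. Weil's bound [13, Theorem 5.41] gives $q-|S'|\le(|S'|-1)\sqrt q$, that is, $|S'|\ge\sqrt q$.

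4) For $a\in S'$, equation (1) reads $\ell(f_{S'}'(a))=e$. Apply part 1 of Lemma II.1 if $e=0$, and part 2 if $e=1$. ∎

### C. Three Known Results

The first result is Kneser's theorem for codes. We write $U*U$ for the span of all products $x*y$ with $x,y\in U$.

**Lemma II.3** (Mirandola and Zémor [14, Section 2.3 and Theorem 3.3]). *Let $U$ be a nonzero linear code over any field. Let $s$ be the largest integer such that $U*U$ is a direct sum of $s$ nonzero codes with pairwise disjoint supports. Then $\dim(U*U)\ge2\dim U-s$.*

The second result is the Schwartz–Zippel lemma with multiplicities.

**Lemma II.4** (Dvir, Kopparty, Saraf and Sudan [15]). *Let $\Delta\in\mathbb F_2[z_1,\dots,z_k]$ be a nonzero polynomial of degree $g$. Then the orders of vanishing of $\Delta$ at the points of $\mathbb F_2^k$ sum to at most $g\,2^{k-1}$.*

The third result says that doubly transitive codes achieve capacity on the erasure channel.

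**Lemma II.5** (Kudekar et al. [16]). *Consider binary linear codes of rate $1/2$ and length $N\to\infty$ whose permutation groups are doubly transitive. Fix $p<1/2$, and erase each coordinate independently with probability $p$. Then the probability that a given coordinate is not determined by the unerased ones tends to $0$.*

## III. Construction of MDS Self-Dual Codes from the Orbits of an Involution

In this section, $C$ is a doubly-even self-dual binary code of length $N=2m$ and minimum distance $d>4$. We assume that $C$ is invariant under an involution $\tau$ without fixed points. Let $\Omega$ be the set of the $m$ orbits of $\tau$.

For $f\in\mathbb F_2^\Omega$, let $\tilde f$ be the vector that takes the value $f(o)$ at both points of each orbit $o$. For $c\in C$, let $\varphi(c)\in\mathbb F_2^\Omega$ be the vector of the sums of $c$ over the orbits. As usual for codes with an involution (see, e.g., [17]), put
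$$F=\{f:\tilde f\in C\},\qquad I=\varphi(C).$$
Then
$$F=I^\perp,\qquad \mathbf 1\in I\subseteq F,\qquad d(F)\ge d/2. \tag{2}$$
Indeed, the first equality follows from $\langle\tilde f,c\rangle=\langle f,\varphi(c)\rangle$ and $C=C^\perp$. The inclusion holds because $\widetilde{\varphi(c)}=c+\tau c$. Finally, $\mathrm{wt}(\tilde f)=2\,\mathrm{wt}(f)$. This gives the distance bound, and it shows that all words of $F$ have even weight, so $\mathbf 1\in F^\perp=I$.

The idea of the construction is as follows. A word $c\in C$ contains exactly one point from each orbit in $T=\varphi(c)$. It contains both points or neither point of each orbit in $Y=\Omega\setminus T$. Adding $\tilde f$ with $f\in F$ moves some of the single points within their orbits, which does not affect the weight. So only the restriction of $F$ to $Y$ matters. If this restriction has rate greater than $1/2$, we can prescribe the number of complete orbits.

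We need two lemmas. The first is a version for cosets of the binormal form argument of Enomoto, Frankl, Ito and Nomura [18]; see also [19].

**Lemma III.1.** *Let $D\subseteq\mathbb F_2^Y$ be a linear code of dimension $\rho\ge1$ that contains $\mathbf 1$, and let $y\in\mathbb F_2^Y$. If $\rho\le w\le|Y|-\rho$ and $w\equiv\mathrm{wt}(y)\pmod2$, then $y+D^\perp$ contains a vector of weight $w$.*

*Proof.* For $a,b\in Y$, let $L_{ab}$ be the functional $x\mapsto x_a+x_b$ on $D$. Choose disjoint pairs $\{a_1,b_1\},\dots,\{a_t,b_t\}$ whose functionals are linearly independent, with $t$ as large as possible. Let $V$ be the span of these functionals. They all vanish at $\mathbf 1$, so $t\le\rho-1$.

Suppose that $t\le\rho-2$. Then $V$ annihilates some nonconstant $x\in D$. Since $|Y|\ge2\rho$, at least four coordinates are unpaired. By maximality, $L_{uu'}\in V$ for all unpaired $u,u'$. Hence $x$ takes a single value on the unpaired coordinates. It takes the other value on some pair, say on $\{a_1,b_1\}$.

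The three functionals defined by three unpaired coordinates sum to zero. So one of them, say $L_{uu'}$, lies in the span of $L_{a_2b_2},\dots,L_{a_tb_t}$. Replace $\{a_1,b_1\}$ by the two pairs $\{a_1,u\}$ and $\{b_1,u'\}$. The new span contains $L_{a_1b_1}=L_{a_1u}+L_{b_1u'}+L_{uu'}$, so it contains $V$. It is larger than $V$, because $L_{a_1u}(x)=1$. We now have $t+1$ disjoint pairs with independent functionals, a contradiction.

Therefore $t=\rho-1$, and $V$ consists of all functionals on $D$ that vanish at $\mathbf 1$. Choose a vector $v$ of weight $w$ with exactly one $1$ in each pair. This is possible because $0\le w-t\le|Y|-2t$. The vector $v+y$ has even weight, so the functional $\langle v+y,\cdot\rangle$ is a sum of some of the $L_{a_ib_i}$. Exchange the two entries of $v$ in each of these pairs. The resulting vector has weight $w$ and lies in $y+D^\perp$. ∎

The second lemma provides a suitable set $Y$. Its first step is an argument of Flanders [20] on spaces of matrices of bounded rank.

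**Lemma III.2.** *There is a word $Y\in I$ such that*
$$|Y|-2\dim I(Y)\ \ge\ \frac m8-\frac m{2d}.$$

*Proof.* Let $k=\dim I$. By (2), $k\le m/2$. Let $\mathbb K$ be the algebraic closure of $\mathbb F_2$, and let $I_{\mathbb K}$ and $F_{\mathbb K}=I_{\mathbb K}^\perp$ be the $\mathbb K$-spans of $I$ and $F$. For $z\in I_{\mathbb K}$, define a symmetric bilinear form on $I_{\mathbb K}$ by
$$\beta_z(x,y)=\sum_{o\in\Omega}z_ox_oy_o .$$
Let $g$ be the largest rank of these forms. We first show that
$$g\ \ge\ \frac{3k-m}2-\frac md. \tag{3}$$

Choose $z$ such that $\beta_z$ has rank $g$, and let $U$ be the radical of $\beta_z$. If $U=0$, then $g=k$ and (3) holds. Assume $U\neq0$, and let $e_1,\dots,e_g$ be a basis of a complement of $U$. The Gram matrix $G$ of $\beta_z$ on this basis is nonsingular.

Take $x,y\in U$ and $z'\in I_{\mathbb K}$. Consider the matrix of $\beta_z+t\beta_{z'}$ with rows indexed by $e_1,\dots,e_g,x$ and columns indexed by $e_1,\dots,e_g,y$. It is singular for every $t\in\mathbb K$, by the choice of $g$. Its last row and last column are divisible by $t$, so the coefficient of $t$ in its determinant is $\det(G)\,\beta_{z'}(x,y)$. Hence $\beta_{z'}(x,y)=0$ for all $z'$. This means that $U*U\subseteq F_{\mathbb K}$.

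Extending scalars preserves the minimum distance, so every nonzero word of $U*U$ has weight at least $d/2$. Thus $s\le2m/d$ in Lemma II.3, and
$$m-k=\dim F_{\mathbb K}\ \ge\ 2(k-g)-\frac{2m}d .$$
This proves (3).

Next we descend to $\mathbb F_2$. In a basis of $I$, the entries of the matrix of $\beta_z$ are linear forms over $\mathbb F_2$ in the $k$ coordinates of $z$. Some $g\times g$ minor $\Delta$ is a nonzero polynomial of degree $g$. At a point where $\beta_z$ has rank $r$, this minor vanishes to order at least $g-r$. By Lemma II.4, some $z\in I$ has $\operatorname{rank}\beta_z\ge g/2$.

Let $Y_1$ be the support of this $z$, and let $Y_2=\Omega\setminus Y_1$. Both lie in $I$ by (2). We have $z*x=x$ for $x\in I(Y_1)$ and $z*x=0$ for $x\in I(Y_2)$. Since $I$ is self-orthogonal, $I(Y_1)\oplus I(Y_2)$ lies in the radical of $\beta_z$. Its dimension is therefore at most $k-g/2$. By (3),
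$$\sum_{i=1}^2\big(|Y_i|-2\dim I(Y_i)\big)\ \ge\ m-2k+g\ \ge\ \frac{m-k}2-\frac md\ \ge\ \frac m4-\frac md .$$
One of $Y_1,Y_2$ satisfies the required inequality. ∎

We can now prove the main theorem of this section.

**Theorem III.1.** *Let $C$ be a doubly-even self-dual binary code of length $N$ and minimum distance $d>4$ that is invariant under an involution without fixed points. Then $C$ has a word of every weight $n\equiv0\pmod4$ with*
$$\Big|n-\frac N2\Big|\le\frac N{16}-\frac N{4d}.$$

*Proof.* Take $Y$ from Lemma III.2, and put $D=I(Y)$ and $\rho=\dim D$. Then
$$|Y|-2\rho\ \ge\ \frac N{16}-\frac N{4d}>0 .$$
So $Y$ is nonempty, and $D$, viewed as a code in $\mathbb F_2^Y$, contains $\mathbf 1$. Since $F=I^\perp$, the restriction $F|_Y$ equals $D^\perp$.

The set $T=\Omega\setminus Y$ lies in $I$, so $T=\varphi(c)$ for some $c\in C$. The word $c$ is constant on each orbit in $Y$. Let $y\in\mathbb F_2^Y$ list these constants. For every $f\in F$,
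$$\mathrm{wt}(c+\tilde f)=|T|+2\,\mathrm{wt}(y+f|_Y). \tag{4}$$

Put $w=(n-|T|)/2$. By (4) with $f=0$, we have $|T|+2\,\mathrm{wt}(y)\equiv0\equiv n\pmod4$. So $w$ is an integer with $w\equiv\mathrm{wt}(y)\pmod2$. Moreover, $2w=|Y|+(n-m)$ and $|n-m|\le|Y|-2\rho$, so $\rho\le w\le|Y|-\rho$. Lemma III.1 gives $f\in F$ with $\mathrm{wt}(y+f|_Y)=w$. By (4), the word $c+\tilde f$ has weight $n$. ∎

**Corollary III.1.** *Let $q\equiv7\pmod8$, and let $n\equiv0\pmod4$ satisfy*
$$\Big|n-\frac{q+1}2\Big|\le(q+1)\Big(\frac1{16}-\frac1{4\sqrt q}\Big).$$
*Then $\mathcal Q$ has a word of weight $n$, and there is a $q$-ary MDS self-dual code of length $n$.*

*Proof.* The range is empty for $q=7$, so assume $q\ge23$. Then $\mathcal Q$ has minimum distance at least $\sqrt q>4$. The automorphism $\tau:x\mapsto-1/x$ is an involution in $\mathrm{PSL}_2(q)$. It fixes no rational place, because $-1$ is a nonsquare. Apply Theorem III.1 and Lemma II.2. ∎

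For instance, over the prime field $\mathbb F_{10007}$ we obtain all $301$ admissible lengths from $4404$ to $5604$. The next example illustrates the construction over a small field.

**Example III.1.** Let $q=23$. The row of $M$ indexed by $1$ is the word
$$c=\{2,3,4,5,7,9,10,13,14,17,19,\infty\}\in\mathcal Q .$$
It has one place in each of six orbits of $\tau$. The other six orbits form the set
$$Y=\big\{\{1,22\},\{4,17\},\{5,9\},\{7,13\},\{8,20\},\{12,21\}\big\}.$$
Here $d\ge8$, so $d(F)\ge4$ and $\dim I(Y)=1$. Lemma III.1 allows $w=1,3,5$ complete orbits, which gives the lengths $8$, $12$ and $16$.

For example, the image under $\varphi$ of the row indexed by $2$ is a word $f$ with
$$\tilde f=\{0,2,4,5,6,9,10,11,16,17,19,\infty\}.$$
Then $c+\tilde f=\{0,3,6,7,11,13,14,16\}$ consists of six single places and the complete orbit $\{7,13\}$. It is the evaluation set of a self-dual $[8,4,5]$ code over $\mathbb F_{23}$.

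## IV. Extension of the Range of Lengths

In this section, we treat lengths further from $q/2$. Let $C$ range over a sequence of doubly-even self-dual binary codes of length $N\to\infty$ with doubly transitive permutation groups. Let $A_j$ be the number of words of weight $j$ in $C$, and put $W(z)=\sum_jA_jz^j$. The MacWilliams identity reads
$$W(z)=2^{-N/2}\sum_jA_j(1+z)^{N-j}(1-z)^j. \tag{5}$$
We write $\theta=\sqrt2-1$, and $h$ denotes the binary entropy function.

We will extract the coefficient $A_n$ from (5). The terms with small $j$ cannot be estimated accurately, but they are nonnegative. The remaining terms are exponentially small on a quarter of a circle. A quarter suffices, because $W(iz)=W(z)$.

The first lemma is due to Samorodnitsky [21], in the sharp form given in [22]. We include a short proof.

**Lemma IV.1.** *We have $W(\theta)\le2^{o(N)}$.*

*Proof.* For $t\in[0,1]^N$, put $Z(t)=\sum_{c\in C}\prod_{x\in c}t_x$. As a function of one variable $t_x$, it has the form $Z_0+t_xZ_1$ with $Z_0\ge1$ and $Z_1\geq0$.

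We claim that $Z_1\le Z_0$. Indeed, $Z_0-Z_1$ is the sum over $C$ of a product of functions on $\mathbb F_2$, with values $(1,-1)$ at the coordinate $x$ and $(1,t_y)$ at each other coordinate $y$. All these functions have nonnegative Fourier transforms, so Poisson summation proves the claim.

By concavity, $1+\theta u\le\sqrt{1+u}$ for $0\le u\le1$. Hence $Z_0+\theta Z_1\le\sqrt{Z_0(Z_0+Z_1)}$. Applying this to each coordinate in turn gives
$$\log_2W(\theta)\le\mathbb E\dim C(R),$$
where $R$ contains each coordinate independently with probability $1/2$.

The dimension of $C(R)$ is at most the number of coordinates that are undetermined when $R$ is erased. If the probability $1/2$ is replaced by a fixed $p<1/2$, the expectation is therefore $o(N)$ by Lemma II.5. Raising the probability from $p$ to $1/2$ adds at most $(1/2-p)N$ to it. Let $p$ tend to $1/2$. ∎

The second lemma is a standard property of the Krawtchouk polynomials. Let $K_n(j)$ be the coefficient of $z^n$ in $(1+z)^{N-j}(1-z)^j$.

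**Lemma IV.2.** *If $n<N/2$ and $0\le j\le(N-2n)^2/(4N)$, then $K_n(j)>0$.*

*Proof.* Put $b=N-2n$. We have $K_n(0)=\binom Nn$, $K_n(1)=\frac bNK_n(0)$, and the recurrence [12, Ch. 5]
$$(N-j)K_n(j+1)=bK_n(j)-jK_n(j-1).$$
Suppose that $K_n(j)\ge\frac b{2N}K_n(j-1)>0$ and $j\le b^2/(4N)$. Then the right side is at least $\frac b2K_n(j)$, so $K_n(j+1)\ge\frac b{2N}K_n(j)$. The lemma follows by induction. ∎

**Theorem IV.1.** *Uniformly for $n\equiv0\pmod4$ with $0.27N\le n\le0.45N$,*
$$A_n\ \ge\ (4-o(1))\,2^{-N/2}\binom Nn .$$

*Proof.* Put $\alpha=n/N$ and $\delta=(1-2\alpha)^2/4$, so that $0.0025\le\delta\le0.0529$. Write the right side of (5) as $W_1+W_2$, where $W_1$ contains the terms with $j\le\delta N$. By Lemma IV.2 and $A_0=1$, the coefficient $a_n$ of $z^n$ in $W_1$ satisfies
$$a_n\ \ge\ 2^{-N/2}\binom Nn\ \ge\ \frac{2^{h(\alpha)N/2}}{N+1}\,\big(2^{h(\alpha)-1}\big)^{N/2}. \tag{6}$$

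Let $z=re^{i\psi}$ with $r^2=\alpha/(1-\alpha)$. Since $W(iz)=W(z)$ and $4\mid n$,
$$A_n=\frac2\pi\int_{|\psi|\le\pi/4}W(z)z^{-n}\,d\psi .$$
Consequently,
$$A_n-4a_n=\frac2\pi\int_{|\psi|\le\pi/4}W_2(z)z^{-n}\,d\psi-\frac2\pi\int_{\pi/4\le|\psi|\le\pi}W_1(z)z^{-n}\,d\psi. \tag{7}$$

We now bound the two integrands. Put $y=\frac12-\sqrt{\alpha(1-\alpha)}\cos\psi$, which increases with $|\psi|$. Then
$$|1-z|^2=2(1+r^2)y,\qquad |1+z|^2=2(1+r^2)(1-y),\qquad (1+r^2)^Nr^{-2n}=2^{h(\alpha)N}.$$
So the $j$-th term of (5), multiplied by $z^{-n}$, has absolute value $2^{h(\alpha)N/2}\,G_j(y)$, where
$$G_j(y)=A_j\,(1-y)^{(N-j)/2}\,y^{j/2}.$$
Let $y_0=\frac12-\sqrt{\alpha(1-\alpha)/2}$ be the value of $y$ at $\psi=\pi/4$, and let $y_*=\frac12-\frac{\sqrt2}4$. Then $\delta<y_*\le y_0<\frac12$. Put $t=\sqrt{y/(1-y)}$, which equals $\theta$ at $y=y_*$. We distinguish three ranges.

*Case 1: $y_*\le y\le y_0$.* Here $\theta\le t\le1$, so $0\le\frac{1-t}{1+t}\le\theta$. By (5), $W(t)\le2^{-N/2}(1+t)^NW(\theta)$. Hence
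$$\sum_jG_j(y)=(1-y)^{N/2}W(t)\le\Big(\frac{1+2\sqrt{y(1-y)}}2\Big)^{N/2}W(\theta)\le\kappa_1^{N/2}W(\theta),$$
where $\kappa_1=\frac12\big(1+\sqrt{1-2\alpha(1-\alpha)}\big)$.

*Case 2: $y\le y_*$.* Here $t\le\theta$, so
$$\sum_{j>\delta N}G_j(y)\le(1-y)^{N/2}\Big(\frac t\theta\Big)^{\delta N}W(\theta)\le\kappa_2^{N/2}W(\theta),$$
where $\kappa_2=2^{-h(\delta)}\theta^{-2\delta}$. The last step uses $(1-y)^{1-\delta}y^\delta\le2^{-h(\delta)}$.

*Case 3: $y\ge y_0$.* The function $G_j$ is nonincreasing for $y\ge j/N$. So Case 1 gives
$$\sum_{j\le\delta N}G_j(y)\le\sum_jG_j(y_0)\le\kappa_1^{N/2}W(\theta).$$

Cases 1 and 2 bound the first integrand in (7), and Case 3 bounds the second. By Lemma IV.1,
$$|A_n-4a_n|\le2^{h(\alpha)N/2+o(N)}\max(\kappa_1,\kappa_2)^{N/2}.$$
In view of (6), it remains to show that $\max(\kappa_1,\kappa_2)<2^{h(\alpha)-1}$ on $[0.27,0.45]$. The gap is then uniform, by compactness.

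On this interval, $\kappa_1$ decreases and $h(\alpha)$ increases. At $\alpha=0.27$ we have $2\kappa_1<1.779$ and $2^{h(\alpha)}>1.791$. This settles $\kappa_1$.

For $\kappa_2$, we must show that
$$h(\delta)>1-h(\alpha)+2\delta\log_2(1+\sqrt2). \tag{8}$$
The ratio $(1-h(\alpha))/(1-2\alpha)^2$ is a power series in $(1-2\alpha)^2$ with positive coefficients. At $\alpha=0.27$ it is less than $0.75$. So $1-h(\alpha)\le3\delta$ on the whole interval, and the right side of (8) is less than $5.55\,\delta$. On the other hand, $\delta\le0.0529$ gives
$$\frac{h(\delta)}\delta\ge\log_2\frac1\delta+(1-\delta)\log_2e>4.24+1.36=5.60 .$$
This proves (8) and the theorem. ∎

**Corollary IV.1.** *There is a constant $q_0$ with the following property. Let $q\ge q_0$ be a prime power with $q\equiv7\pmod8$, and let $n\equiv0\pmod4$ satisfy*
$$0.27(q+1)\le n\le0.73(q+1).$$
*Then $\mathcal Q$ has a word of weight $n$, and there is a $q$-ary MDS self-dual code of length $n$.*

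*Proof.* Put $N=q+1$. By Lemma II.2, Theorem IV.1 applies to $\mathcal Q$. It gives the weights in $[0.27N,0.45N]$ for large $q$. Adding the word $\mathbf 1\in\mathcal Q$ gives the weights in $[0.55N,0.73N]$. For $q\ge400$, Corollary III.1 gives the weights in $[0.45N,0.55N]$. Now apply part 4 of Lemma II.2. ∎

**Remark IV.1.** The two methods cover different ranges. As $\alpha\to1/2$, we have $\delta\to0$, and the gap in (8) closes. So the proof of Theorem IV.1 does not reach the central lengths, which come from the orbit construction. Corollary III.1 holds for every $q\equiv7\pmod 8$, whereas we have not computed $q_0$.

## V. Conclusion

We have shown that MDS self-dual codes exist for a positive proportion of the admissible lengths over all large fields of order $q\equiv7\pmod8$, including prime fields. Evaluation sets made of single places and complete orbits of an involution give every admissible length in an explicit interval around $q/2$. For large $q$, double transitivity extends this interval to $46\%$ of the admissible lengths.

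Our methods do not treat the lengths outside $[0.27(q+1),0.73(q+1)]$. They also do not apply when $q\equiv3\pmod8$, since there is no binary quadratic residue code in that case. It would be interesting to obtain a positive proportion of lengths for those fields as well.
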